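\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assu}[thm]{Assumption}

\def\calA{\mathcal{A}}
\def\calC{\mathcal{C}}
\def\calE{\mathcal{E}}
\def\calG{\mathcal{G}}
\def\calK{\mathcal{K}}
\def\calN{\mathcal{N}}
\def\calV{\mathcal{V}}
\def\calW{\mathcal{W}}
\def\calX{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\wick}[1]{\,{:}#1{:}\,}
\def\eps{\varepsilon}
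\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\title{On the nodal volume of arithmetic toral eigenfunctions\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be an elliptic form with integer coefficients in $d\geq2$ variables, and let $F_m$ be the Gaussian field on $\T^d=\R^d/\Z^d$ whose frequencies are the integer solutions of $p(x)=m$. We study the volume $\calV_m$ of the zero set of $F_m$. Maffucci and Rivera found its asymptotic variance and law for three classes of forms, provided that a certain leading constant does not vanish.

We prove the variance formula, with a power saving, for every $p$, every $d$ and every eigenvalue $m$. When the frequencies equidistribute, we show that the leading constant vanishes only if $\{p=1\}$ is a round sphere, and that $\calV_m$ is asymptotically Gaussian otherwise.

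We then treat the sphere, that is, arithmetic random waves, in the open range $d\geq4$. For $d\geq5$ the variance has order $m^{1-d/2}$, with a constant given by singular series, and the limit is Gaussian. For $d=4$ and $4\nmid m$ the variance has order $m^{-1}\prod_{\ell\mid m}(1+1/\ell)$, the product being over primes. The limit laws are then sums of a Gaussian and an independent chi-square term with nine degrees of freedom, and the central limit theorem holds if and only if the product tends to infinity.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Nodal sets of random toral eigenfunctions}

The eigenspaces of an elliptic operator with constant coefficients on $\T^d$ are spanned by exponentials, whose frequencies are the integer points on a level set of the symbol. A standard Gaussian vector in such an eigenspace is a stationary field, and its nodal set is almost surely a smooth hypersurface. The Kac--Rice formula gives the mean of the nodal volume $\calV_m$. Its fluctuations depend on the dimension $\calN_m$ of the eigenspace and on the additive relations between the frequencies. They are the subject of this paper.

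\subsection{State of the art on the fluctuations of the nodal volume}

For the Laplacian, Rudnick and Wigman \cite{RW} showed that $\E[\calV_m]$ is a constant multiple of $\sqrt m$. Krishnapur, Kurlberg and Wigman \cite{KKW} for $d=2$, and Benatar and Maffucci \cite{BM} for $d=3$, found the asymptotic variance. It has order $m/\calN_m^2$, because the term of order $m/\calN_m$ vanishes (\textit{Berry cancellation}). In both dimensions the limit laws are non-Gaussian \cite{MPRW,Cam}.

For $d\geq4$, Cherubini and Laaksonen \cite{CL} proved the upper bounds
\[
\Var(\calV_m)\ll m^{-2/3+\eps}\quad(d=4,\ m\text{ odd}),\qquad \Var(\calV_m)\ll m^{1-d/2+\eps}\quad(d\geq5).
\]
They pointed out that an asymptotic formula would seem to require precise information on correlations of every length. To our knowledge, neither the order of the variance nor the limit law has been determined for any $d\geq4$; see the recent account in \cite{ST2}. For the related Euclidean models we refer to \cite{DEL,Gass}.

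Maffucci and Rivera \cite[Theorems 1.12 and 1.15]{MR} replaced $|x|^2$ by an elliptic form $p$ of degree $2k$. They computed the term of order $\E[\calV_m]^2/\calN_m$ in the variance, along suitable sequences, in three cases: binary quadratic forms with discriminant in a finite list, ternary quadratic forms, and certain forms in more than $10\cdot2^{2k}(2k-1)$ variables. They deduced a central limit theorem when this term does not vanish. They verified that condition for $ax_1^2+x_2^2+x_3^2$ with $a$ large, and left it open for general ellipsoids.

\subsection{Setting and main results}

Fix $d\geq2$ and a form $p\in\Z[X_1,\dots,X_d]$ of degree $2k$ which is \textit{elliptic}, that is, positive on $\R^d\setminus\{0\}$. Put $\Sigma_p=\{x\in\R^d:p(x)=1\}$ and, for an integer $m\geq1$,
\[
R=m^{1/2k},\qquad \Lambda_m=\Sigma_p\cap R^{-1}\Z^d,\qquad \calN_m=|\Lambda_m|.
\]
We only consider $m$ with $\calN_m>0$. With $e(t)=e^{2\pi it}$, let
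\[
F_m(x)=\frac1{\sqrt{\calN_m}}\sum_{\lambda\in\Lambda_m}\zeta_\lambda\,e(R\langle\lambda,x\rangle),
\qquad \calV_m=\textup{Vol}_{d-1}\big(F_m^{-1}(0)\big),
\qquad \widetilde\calV_m=\frac{\calV_m-\E[\calV_m]}{\sqrt{\Var(\calV_m)}}.
\]
Here the $\zeta_\lambda$ are standard complex normals, $\zeta_{-\lambda}=\overline{\zeta_\lambda}$, and distinct pairs $\pm\lambda$ are independent. The set of \textit{$q$-correlations} is
\[
\calC_{q;m}=\{(\lambda_1,\dots,\lambda_q)\in\Lambda_m^q:\lambda_1+\dots+\lambda_q=0\},
\]
and $\calX_{4;m}\subset\calC_{4;m}$ consists of the quadruples which do not cancel in pairs.

Let $\mu_m$ and $\sigma$ be the uniform probability measures on $\Lambda_m$ and on $S^{d-1}$. Set
\begin{equation}\label{eq:Xi}
\omega_m(\theta)=\int\langle\lambda,\theta\rangle^2d\mu_m(\lambda),\qquad
\Xi_m(\lambda)=\frac{\int\langle\lambda,\theta\rangle^2\omega_m(\theta)^{-1/2}d\sigma(\theta)}{\int\omega_m(\theta)^{1/2}d\sigma(\theta)},\qquad
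D_m=\int(\Xi_m-1)^2d\mu_m.
\end{equation}
We shall see that $\Xi_m$ is finite on $\Lambda_m$. It is the function denoted by $\Xi_m$ in \cite{MR}.

\paragraph{Variance asymptotics and distribution for arbitrary forms.}
The first result needs no equidistribution, and allows the covariance matrix of $\nabla F_m(0)$ to degenerate.

\begin{thm}\label{thm:general}
Let $p$ be any elliptic form, and let $0<\delta<\min\{1,2/(d-1)\}$. Uniformly in $m$,
\begin{equation}\label{eq:var}
\frac{\Var(\calV_m)}{\E[\calV_m]^2}=\frac{D_m}{2\calN_m}+\calE_m,\qquad 0\leq\calE_m\ll\calN_m^{-1-\delta}.
\end{equation}
Along any sequence with $\calN_m^{\delta}D_m\to\infty$, the variable $\widetilde\calV_m$ converges in law to a standard normal.
\end{thm}

\begin{defin}
Let $\sigma_p$ be the probability measure on $\Sigma_p$ proportional to $dS/|\nabla p|$, where $dS$ is surface area. A sequence of integers $m\to\infty$ is \textit{equidistributed} if $\mu_m\to\sigma_p$ weakly along it.
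\end{defin}

\begin{thm}[Berry cancellation occurs only for spheres]\label{thm:nonsphere}
Suppose that $p$ is not a multiple of $|x|^{2k}$. There is a constant $D(p)>0$ such that, along every equidistributed sequence,
\[
\frac{\Var(\calV_m)}{\E[\calV_m]^2}\sim\frac{D(p)}{2\calN_m},
\]
and $\widetilde\calV_m$ converges in law to a standard normal. If moreover $p$ is quadratic, $d\geq4$ and $\calN_m\geq m^{d/2-1-o(1)}$, then $\calE_m\ll m^{-d/2+\eps}$.
\end{thm}

\begin{rem}
Every positive definite quadratic form has equidistributed sequences. For $d\geq5$ one may take all represented integers, for $d=4$ those coprime to twice the discriminant, and for $d=3$ the squarefree ones among the latter; in these cases $\calN_m=m^{d/2-1+o(1)}$ (see \cite[Chapter 11]{Iw} and \cite{DSP}). For $d=2$ see Appendix \ref{s:ellipses}. A non-singular form of degree $2k$ in $d>2^{2k}(2k-1)$ variables has an equidistributed arithmetic progression \cite{Birch,Mag02}.
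\end{rem}

\paragraph{Arithmetic random waves.}
It remains to consider $p=|x|^2$, for which $D_m=0$.

\begin{assu}\label{as:sphere}
We have $p=|x|^2$ and $d\geq4$. If $d=4$, then $4\nmid m$.
\end{assu}

The last condition loses nothing. If $d=4$ and $4\mid m$, the similarity $x\mapsto(x_1+x_2,x_1-x_2,x_3+x_4,x_3-x_4)$ maps the integer solutions of $|x|^2=m/2$ onto those of $|x|^2=m$, by Jacobi's four-square formula. Hence $\calV_m$ has the law of $\sqrt2\,\calV_{m/2}$.

Throughout, $G$ is a real standard normal. Define numbers $c_{q,j}$, which vanish unless $q$ and $j$ are even, by
\begin{equation}\label{eq:c}
\sum_{0\leq j\leq q}c_{q,j}s^{q-j}w^j=e^{-s^2/2}\,\frac{\E|G+w|}{\E|G|}=e^{-s^2/2}\Big(1+\frac{w^2}2-\frac{w^4}{24}+\frac{w^6}{240}-\cdots\Big).
\end{equation}
For even $q\geq4$, we introduce a real symmetric polynomial $h_q$ on $(S^{d-1})^q$ and a functional $I_q$ on smooth functions:
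\begin{align*}
h_q(u_1,\dots,u_q)&=\sum_{J\subset\{1,\dots,q\}}c_{q,|J|}\binom q{|J|}^{-1}\int\prod_{l\in J}\big(i\sqrt d\,\langle u_l,\theta\rangle\big)\,d\sigma(\theta),\\
I_q(\Phi)&=\int_{\R^d}\Big(\int\Phi(u)\,e(\langle u_1+\dots+u_q,y\rangle)\,d\sigma^{\otimes q}(u)\Big)dy .
\end{align*}
For $\xi\in\Q^d/\Z^d$, let $\kappa_m(\xi)\in[-1,1]$ be the limit as $j\to\infty$ of the mean of $e(\langle s,\xi\rangle)$ over the solutions $s\in(\Z/j!\Z)^d$ of $|s|^2\equiv m\pmod{j!}$. The constants in our formulas are
\[
v_q=q!\,I_q(h_q^2),\qquad \fs_q(m)=\sum_{\xi\in\Q^d/\Z^d}\kappa_m(\xi)^q,\qquad \varpi(m)=\prod_{\ell\mid m,\ \ell\text{ prime}}\Big(1+\frac1\ell\Big).
\]
Convergence is justified in section \ref{ss:spheres}.

\begin{thm}[Dimension at least five]\label{thm:five}
Let $p=|x|^2$ and $d\geq5$. As $m\to\infty$ through all integers,
\[
\frac{\Var(\calV_m)}{\E[\calV_m]^2}=m^{-d/2}\Big(\sum_{q\geq4\textup{ even}}v_q\,\fs_q(m)+o(1)\Big).
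\]
The series converges uniformly in $m$, and its sum lies between two positive constants. Moreover, $\widetilde\calV_m$ converges in law to a standard normal.
\end{thm}

\begin{thm}[Dimension four]\label{thm:four}
Let $p=|x|^2$, $d=4$, and let $m\to\infty$ with $4\nmid m$. Put
\[
\beta_m=72\,\calN_m^2\Big(\frac{24}{\calN_m^4}\sum_{\calX_{4;m}}h_4^2+\frac1{m^2}\sum_{q\geq6\textup{ even}}v_q\,\fs_q(m)\Big).
\]
\begin{enumerate}[label=(\roman*)]
\item We have $\beta_m\asymp\varpi(m)^3$ and
\[
\frac{\Var(\calV_m)}{\E[\calV_m]^2}\sim\frac{1+\beta_m}{72\,\calN_m^2}.
\]
In particular $\Var(\calV_m)\asymp\varpi(m)/m$.
\item Along a sequence with $\beta_m\to\beta<\infty$, the variable $\widetilde\calV_m$ converges in law to
\[
\frac1{\sqrt{1+\beta}}\Big(\frac{9-\chi}{\sqrt{18}}+\sqrt\beta\,G\Big),
\]
where $\chi$ is a chi-square variable with $9$ degrees of freedom, independent of $G$.
\item Along a given sequence, $\widetilde\calV_m$ converges in law to a standard normal if and only if $\varpi(m)\to\infty$.
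\end{enumerate}
\end{thm}

\paragraph{Further remarks.}

\begin{rem}
In \cite{MR} the constant $1/2$ of \eqref{eq:var} appears as $\pi$. The difference is a factor $1/2\pi$ which is present in the proof of \cite[Lemma 4.2]{MR} and missing from its statement.
\end{rem}

\begin{ex}
The hypothesis on $D_m$ in Theorem \ref{thm:general} cannot be replaced by $\calN_m\to\infty$, even when $\Sigma_p$ is not a sphere. Take $p=(x_1^2+x_2^2)^2+4x_3^4$ and $m=w^4$. If $u^2+4x_3^4=w^4$, then $u^4+(2wx_3)^4=(w^4+4x_3^4)^2$ and $u\neq0$, so $x_3=0$ by Fermat's theorem. Thus $\calV_m$ is the nodal length of a two-dimensional arithmetic random wave. For $w=5^j$ we have $\calN_m\to\infty$, and no limit law is Gaussian \cite{MPRW}.
\end{ex}

\paragraph{Future directions.}
Two questions are left open. First, the sphere shows that \eqref{eq:var} fails for $\delta>1$ if $d\leq3$, and for $\delta>2/(d-2)$ if $d\geq4$. So our exponents are optimal, up to $\eps$, for $d\leq3$ and for quadratic forms under the hypotheses on $m$ of Theorem \ref{thm:nonsphere}. For arbitrary $p$ and $d\geq4$ there remains the gap between $2/(d-1)$ and $2/(d-2)$. Second, we determine the order of $\beta_m$, but we do not evaluate the sum over $\calX_{4;m}$ asymptotically.

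\subsection{Notation and terminology}

We use $\ll$, $\asymp$, $\sim$, $O$ and $o$ in the usual way. Implied constants may depend on $p$, $\delta$, $q$ and on an arbitrarily small $\eps>0$, which can change from line to line. The letter $\ell$ denotes a prime, $\ord\xi$ is the order of $\xi$ in $\Q^d/\Z^d$, and $\hat\sigma(y)=\int e(\langle u,y\rangle)d\sigma(u)$. The covariance function of $F_m$ is
\[
r_m(x)=\int e(R\langle\lambda,x\rangle)\,d\mu_m(\lambda),\qquad\text{so that}\qquad\int_{\T^d}r_m^q=\frac{|\calC_{q;m}|}{\calN_m^q}.
\]
For a square integrable function $Y$ of the $\zeta_\lambda$, we write $Y[q]$ for its projection on the $q$-th Wiener chaos, and $Y[\geq Q]=\sum_{q\geq Q}Y[q]$. The monic Hermite polynomials are $H_j$, and colons denote Wick products \cite{Janson}.

\subsection{Proof outline and plan of the paper}

We write $\calV_m$ as an average of numbers of zeros on short segments. This bounds the higher chaoses by $L^4$ norms of weighted exponential sums, with a loss in the degenerate directions which turns out to be integrable. An energy bound for all finite subsets of $\Sigma_p$ then gives Theorem \ref{thm:general}.

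For the sphere, the second chaos vanishes, and the higher chaoses have to be treated together. We show that the even moments of $r_m$ come from small neighbourhoods of rational points $\xi$, where $r_m$ is close to $\kappa_m(\xi)$ times a rescaled copy of $\hat\sigma$. This evaluates each chaos, except the fourth when $d=4$. In that case a sieve argument gives the order of $|\calC_{4;m}|$, and the quadruples which cancel in pairs produce the chi-square term.

Section \ref{s:arith} contains the arithmetic. In section \ref{s:main} we state the probabilistic propositions and deduce the theorems. The propositions are proved in sections \ref{s:segments}, \ref{s:law} and \ref{s:berry}.

\section{Counting correlations: arithmetic results}\label{s:arith}

\subsection{Historical context}

For the sphere, Bourgain and Demeter obtained $|\calC_{4;m}|\ll m^{3d/2-4+\eps}$, from Siegel's mass formula when $d=4$ \cite{BD4} and from decoupling when $d\geq5$ \cite{BD}. Pezzi \cite{Pezzi} removed the $\eps$ for $d\geq9$, and for sufficiently long correlations when $d\geq5$. In \cite{MR} correlations are counted by Birch's theorem, which requires $d\geq41$ for quadratic forms.

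Jing and Wu \cite{JW} recently proved an almost optimal bound for the additive energy of arbitrary finite subsets of algebraic surfaces. Hu \cite{Hu} extended their argument to higher dimensions, in terms of a concentration parameter. Proposition \ref{prop:energy} is obtained by their method. We include the proof because we need a statement free of that parameter.

\subsection{Four-correlations for an arbitrary form}

For a finite set $X\subset\R^d$, let $E(X)$ be the number of solutions of $x_1-x_2=x_3-x_4$ in $X$. Since $E(X)^{1/4}$ is an $L^4$ norm, it is subadditive in $X$.

\begin{prop}\label{prop:energy}
Let $\delta$ be as in Theorem \ref{thm:general}. Then $E(X)\ll|X|^{3-\delta}$ for every finite $X\subset\Sigma_p$. Consequently, if $\sum_\lambda|a_\lambda|\leq1$ and $\max_\lambda|a_\lambda|\leq\tau$, then
\begin{equation}\label{eq:weighted}
\int_{\T^d}\Big|\sum_{\lambda\in\Lambda_m}a_\lambda e(R\langle\lambda,x\rangle)\Big|^4dx\ll\tau^{1+\delta}.
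\end{equation}
\end{prop}

\begin{proof}
We prove the following by induction on $j\leq d-1$. If $V\subset\{z\in\C^d:p(z)=1\}$ is an algebraic set of dimension at most $j$ and total degree at most $\Delta$, then $E(X)\leq K|X|^{3-\delta}$ for finite $X\subset V\cap\R^d$, with $K=K(d,j,\Delta,\delta)$. The case $j=0$ is trivial. By subadditivity we may assume that $V$ is irreducible of dimension $j$ and has a real point. Its real locus is bounded, so $V+v\neq V$ for real $v\neq0$. Hence $V\cap(V+v)$ has dimension at most $j-1$ and degree at most $\Delta^2$.

Let $\pi$ be the projection on $j$ coordinates which are algebraically independent on $V$, and let $L$ be a large integer. Apply the polynomial partitioning theorem \cite[Theorem 4.1]{GK}, whose proof allows multiplicities, to the multiset $\pi(X)$. We get a real polynomial $P\neq0$ of degree at most $L$ such that each component $O_i$ of $\{P\neq0\}\subset\R^j$ contains the images of $O(|X|L^{-j})$ points. Put $X_i=X\cap\pi^{-1}(O_i)$ and $X'=\bigcup_iX_i$. The set $X\setminus X'$ lies in $V\cap\{P\circ\pi=0\}$, so its energy is $O_L(|X|^{3-\delta})$ by induction.

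Let $n_{ii'}(v)=|X_i\cap(X_{i'}+v)|$. For $v\neq0$, the set
\[
\{x\in V\cap(V+v)\cap\R^d:P(\pi x)P(\pi(x-v))\neq0\}
\]
has $O_\Delta(L^{j-1})$ connected components \cite[Theorem A.2]{SoTa}. So $n_{ii'}(v)\neq0$ for only $O_\Delta(L^{j-1})$ pairs $(i,i')$. Note that $\sum_vn_{ii'}(v)^2=\sum_vn_{ii}(v)n_{i'i'}(v)$. We apply Cauchy--Schwarz twice, treating $v=0$ separately each time:
\[
E(X')\ll|X|^2+L^{j-1}\sum_v\Big(\sum_in_{ii}(v)\Big)^2\ll L^{j-1}|X|^2+L^{2j-2}\sum_iE(X_i).
\]
By a second induction, on $|X|$, we have $\sum_iE(X_i)\ll K|X|(|X|L^{-j})^{2-\delta}$. Therefore
\[
E(X)\leq\big(C_L+CKL^{j\delta-2}\big)|X|^{3-\delta},
\]
with $C$ independent of $L$ and $K$. As $j\delta<2$, the induction closes if we choose first $L$ and then $K$ large.

For \eqref{eq:weighted}, at most $2/t$ frequencies satisfy $t/2<|a_\lambda|\leq t$. Their sum has $L^4$ norm $O(t\cdot t^{-(3-\delta)/4})=O(t^{(1+\delta)/4})$. Now add over $t=\tau,\tau/2,\dots$
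\end{proof}

\subsection{Four-correlations for quadratic forms}

\begin{thm}\label{thm:C4}
\begin{enumerate}[label=(\roman*)]
\item If $p$ is quadratic and $d\geq4$, then $|\calC_{4;m}|\ll m^{3d/2-4+\eps}$.
\item If $p=|x|^2$, $d=4$ and $4\nmid m$, then $|\calC_{4;m}|\asymp m^2\varpi(m)^5$.
\end{enumerate}
\end{thm}

In case (ii), Jacobi's formula gives $\calN_m\asymp m\varpi(m)$. We begin with some reductions. By embedding $\Z^d$ in a lattice with an orthogonal basis and multiplying $p$ by a constant, we may assume in (i) that $p$ is diagonal. The last $d-4$ coordinates of a correlation can be chosen in $O(m^{3(d-4)/2})$ ways. The first four coordinates then lie on four-dimensional ellipsoids of level at most $m$. By H\"older's inequality it therefore suffices to treat $d=4$.

In the rest of this subsection, norms and orthogonality refer to the diagonal quaternary form $p$, and $\Delta$ is its determinant. At most $3\calN_m^2\ll m^{2+\eps}$ correlations cancel in pairs, which is acceptable in both (i) and (ii). To an element of $\calX_{4;m}$ we attach the non-zero integer vectors
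\[
a=R(\lambda_1+\lambda_2),\qquad b=R(\lambda_1+\lambda_3),\qquad c=R(\lambda_1+\lambda_4).
\]
They are pairwise orthogonal, since for instance $\langle a,b\rangle=R^2(\langle\lambda_2,\lambda_3\rangle-\langle\lambda_1,\lambda_4\rangle)=0$. Also $a+b+c=2R\lambda_1$. Hence, with $n=4m$,
\begin{equation}\label{eq:triples}
|\calX_{4;m}|\leq\sum_{A+B+C=n}N(A,B,C),
\end{equation}
where $A,B,C\geq1$, and $N(A,B,C)$ counts the orthogonal triples in $\Z^4$ with squared norms $A,B,C$.

The \textit{type} of $(A,B,C)$ at $\ell$ is the list $\alpha_1\leq\alpha_2\leq\alpha_3$ of the $\ell$-adic valuations of $A,B,C$. Let $\alpha=\alpha_1+\alpha_2+\alpha_3$. For a large constant $C_0=C_0(\Delta)$, put
\[
f_\ell=1\quad\text{if }\alpha=0,\qquad f_\ell=C_0(\alpha+1)^4\ell^{(\alpha_1+\alpha_2)/2}\quad\text{if }\alpha>0.
\]
In case (ii) and for odd $\ell$ we make two exceptions. For the type $(1,1,1)$ we put $f_\ell=2(\ell+1)$. For the type $(0,0,1)$ we put $f_\ell=1+\big(\frac{-BC}\ell\big)$ if $\ell\mid A$, and symmetrically. Let $f=\prod_\ell f_\ell$.

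\begin{lemma}\label{lem:local}
We have $N(A,B,C)\ll f(A,B,C)$.
\end{lemma}

\begin{proof}
Fix one triple, spanning a lattice $L$. By Witt's theorem any other triple is its image under an isometry $g$ of $\Q^4$. The lattice $g^{-1}\Z^4\supset L$ determines $g$ up to the finite group of isometries of $\Z^4$. Hence $N\ll\prod_\ell n_\ell$, where $n_\ell$ counts the integral $\Z_\ell$-lattices $M\supset L$ in $\Q_\ell^4$ whose determinant has the same valuation $s$ as $\Delta$. We now work over $\Z_\ell$, put $L'=M\cap\Q_\ell L$, and denote dual lattices by a star.

\textit{Choices of $M$ for a given $L'$.} Write $M=L'\oplus\Z_\ell(w+z)$ with $w\in L'^*$ and $z\perp L$. The identity $\det M=|z|^2\det L'$ determines $z$ up to a unit, so we may fix $z$. Then $M$ is determined by the class of $w$ in $\calA=L'^*/L'$, and $|w|^2\equiv-|z|^2\pmod{\Z_\ell}$. Let $|\calA|=\ell^j$. If $j\leq s$ there are at most $\ell^s$ choices. If $j>s$, then $|w|^2$ has valuation $s-j$, so $w$ generates a subgroup of index at most $\ell^s$. Any other solution $w'$ satisfies $\ell^sw'=tw$ for some $t$ modulo $\ell^j$ with $t^2\equiv\ell^{2s}\pmod{\ell^{j-s}}$. As $\calA$ has rank at most three, there are $O_\Delta(1)$ choices. If $\ell\nmid2\Delta$, there are at most two, none unless $\calA$ is cyclic, and at most one if $\calA$ is trivial. In particular $n_\ell\leq1$ when $\ell\nmid2\Delta ABC$.

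\textit{Choices of $L'$.} Let $u_1,u_2,u_3$ be the triple, ordered so that $|u_i|^2$ has valuation $\alpha_i$. Let $L_i$ be the intersection of $L'$ with the span of $u_1,\dots,u_i$. Then
\[
L_i=L_{i-1}\oplus\Z_\ell(\ell^{-k_i}u_i+w_i),\qquad 0\leq k_i\leq\alpha,\quad w_i\in L_{i-1}^*/L_{i-1}.
\]
The element $w_2$ lies in a cyclic group and is killed by $\ell^{k_2}$, so it has at most $\ell^{k_2}$ values. The element $w_3$ lies in a group of rank at most two and order $Q=\ell^{\alpha_1+\alpha_2-2k_1-2k_2}$, and $|w_3|^2$ is prescribed modulo $\Z_\ell$. Squaring shows that the Gauss sum $\sum_we(t|w|^2)$ over this group has modulus at most $Q^{1/2}\gcd(2t,Q)$. Averaging over $t$ modulo $Q$, we find at most $2(\alpha+1)Q^{1/2}$ values of $w_3$. In total there are at most $2(\alpha+1)^4\ell^{(\alpha_1+\alpha_2)/2}$ lattices $L'$.

\textit{The two exceptions.} For the type $(1,1,1)$, the group $L^*/L$ is not cyclic, so $[L':L]=\ell$. Integral overlattices of index $\ell$ correspond to the $\ell+1$ isotropic lines of the form $|x|^2/\ell$ on $L/\ell L$. Thus $n_\ell\leq2(\ell+1)$. For the type $(0,0,1)$ we have $L'=L$, so $n_\ell\leq2$. If $\ell\mid A$, the orthogonal complement of $b,c$ in $\Z_\ell^4$ is a unimodular plane whose determinant is $BC$ up to squares. It contains the primitive vector $a$, which is isotropic modulo $\ell$. So $-BC$ is a square modulo $\ell$ whenever $N>0$.
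\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C4}]
\textit{Part (i).} Let $g=\gcd(A,B,C)$, and write $\gcd(B,C)=gg_1$, $\gcd(A,C)=gg_2$, $\gcd(A,B)=gg_3$. Then $f\ll n^\eps g(g_1g_2g_3)^{1/2}$. By symmetry assume $g_3\leq g_1,g_2$, so that $f\ll n^\eps g(g_1g_2)^{3/4}$. Given $g,g_1,g_2$, the pair $(B,C)$ lies in one class modulo $gg_1g_2$. This modulus divides $C$, so it is at most $n$. Therefore
\begin{equation}\label{eq:moment}
\sum_{A+B+C=n}f^{5/4}\ll n^{2+\eps}\sum_{g\mid n}g^{-3/4}\sum_{g_1,g_2}(g_1g_2)^{-17/16}\ll n^{2+\eps}.
\end{equation}
With \eqref{eq:triples} and H\"older's inequality, this proves (i).

\medskip
\textit{Part (ii), upper bound.} We use the method of Erd\H{o}s \cite{Erdos} and Shiu \cite{Shiu}. Let $\gamma_\ell(\alpha)$ be the integral of $f_\ell$ over the $(A,B)\in\Z_\ell^2$ for which $ABC$ has valuation $\alpha$, where $C=n-A-B$. Then $\gamma_\ell(0)>0$ for odd $\ell$, and
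\begin{equation}\label{eq:gamma}
\gamma_\ell(0)=1-\frac3\ell+O(\ell^{-2}),\qquad
\gamma_\ell(1)=\frac{3+3\cdot\one_{\ell\mid n}}\ell+O(\ell^{-2}),\qquad
\sum_{\alpha\geq2}\gamma_\ell(\alpha)\leq\frac{2\cdot\one_{\ell\mid n}}\ell+O(\ell^{-3/2}).
\end{equation}
The second estimate holds because $\sum_{B\bmod\ell}\big(\frac{B(B-n)}\ell\big)$ equals $\ell-1$ if $\ell\mid n$, and $-1$ otherwise. For the third, a given type has measure $O(\ell^{-\alpha_2-\alpha_3})$. So $(0,1,1)$ contributes $O(\ell^{-3/2})$, and the types with $\alpha_3\geq2$ contribute $O(\ell^{-2})$. The type $(1,1,1)$ requires $\ell\mid n$ and has measure at most $\ell^{-2}$.

Let $n$ be large and $X=n^{1/100}$. Write $ABC=s_0\ell_1\ell_2\cdots$, where $s_0$ is the squarefull part and $\ell_1<\ell_2<\cdots$. The number $s_0$ divides the product of the squarefull parts of $A,B,C$ and of the squares of their three pairwise gcds. If $s_0>X$, one of these squarefull parts or gcds exceeds $X^{1/9}$. This happens for $O(n^2X^{-1/18})$ triples, and they contribute $o(n^2)$ to $\sum f$ by \eqref{eq:moment}.

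Assume $s_0\leq X$, and let $s_1=\ell_1\cdots\ell_i$ be the longest initial product not exceeding $X$. Since $ABC>X^2$, the prime $\ell_{i+1}$ exists. Let $j\geq1$ be minimal with $\ell_{i+1}>z_j:=X^{1/(j+1)}$. If $j\geq2$, then $s_1>X^{1/2}$ and all prime factors of $s_1$ are at most $X^{1/j}$. There are $O(j)$ primes $\ell_{i+1},\ell_{i+2},\dots$, so they contribute at most $C_1^j$ to $f$, with $C_1$ absolute.

Fix $j$ and $s=s_0s_1\leq X^2$. For $\ell\mid s$, the condition that $ABC$ and $s$ have the same valuation, and then the value of $f_\ell$, depend only on $(A,B)$ modulo $s^2$. In a given class, the number of $(A,B)\in[1,n]^2$ with $t\mid ABC$ is $n^2s^{-4}\prod_{\ell\mid t}(1-\gamma_\ell(0))+O(nt^2)$, for squarefree $t$ coprime to $2s$. By Selberg's upper bound sieve \cite{HR}, the class contains
\[
\ll n^2s^{-4}\prod_{2<\ell\leq z_j,\ \ell\nmid s}\gamma_\ell(0)
\]
pairs for which $ABC$ has no prime factor $\ell\leq z_j$ with $\ell\nmid2s$. Let $w$ be the multiplicative function with $w(2^\alpha)=\gamma_2(\alpha)$ and $w(\ell^\alpha)=\gamma_\ell(\alpha)/\gamma_\ell(0)$ for odd $\ell$. The triples with a given $j$ contribute
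\begin{equation}\label{eq:sieve}
\ll n^2\,C_1^j\Big(\frac{j+1}{\log X}\Big)^3\sum_{s_0}w(s_0)\sum_{s_1}w(s_1).
\end{equation}
By \eqref{eq:gamma}, $\sum w(s_0)\ll\varpi(m)^2$ and $\sum w(s_1)\leq\prod_{\ell\leq X}(1+w(\ell))\ll(\log X)^3\varpi(m)^3$. For $j\geq2$ we improve the last bound by Rankin's trick. Let $K$ be a constant and $\rho=Kj/\log X$. For $\ell\leq X^{1/j}$ we have $\ell^\rho\leq1+e^Kj\log\ell/\log X$, so by Mertens' estimate
\[
\sum_{s_1}w(s_1)\leq e^{-Kj/2}\prod_{\ell\leq X^{1/j}}(1+w(\ell)\ell^\rho)\ll_Ke^{-Kj/2}(\log X)^3\varpi(m)^3.
\]
If $K$ is large, the sum of \eqref{eq:sieve} over $j$ is $O(n^2\varpi(m)^5)$, as required.

\medskip
\textit{Part (ii), lower bound.} Suppose that $m$ has $h$ odd prime factors, and let $t$ be the product of the smallest $\lfloor h/2\rfloor$ of them. Then $t\leq R$, and $\varpi(t)\gg\varpi(m)$ because $\sum_{h/2<i\leq h}1/i\ll1$. The vector $R(\lambda_1+\lambda_2)$ takes $O(R^4t^{-4})$ values in each class modulo $t$. By Cauchy--Schwarz and Parseval,
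\[
\frac{|\calC_{4;m}|}{\calN_m^4}\gg R^{-4}\sum_{b\bmod t}r_m(b/t)^4\geq R^{-4}\sum_{u\mid t}\sum_{b\in\mathcal B_u}r_m(b/u)^4,
\]
where $\mathcal B_u$ is the set of $b\in(\Z/u\Z)^4$ of order $u$ with $|b|^2\equiv0\pmod u$. If $\ell$ is odd and $\ell\mid|y|^2$, evaluating Gauss sums gives
\[
\sum_{b\in\mathcal B_\ell}e(\langle b,y\rangle/\ell)=\ell^3\one_{y\equiv0\ (\ell)}+\ell^2-\ell-1.
\]
Hence $\sum_{b\in\mathcal B_u}r_m(b/u)\geq\prod_{\ell\mid u}(\ell^2-\ell-1)$. By H\"older's inequality,
\[
\frac{|\calC_{4;m}|}{\calN_m^4}\gg m^{-2}\prod_{\ell\mid t}\Big(1+\frac{(\ell^2-\ell-1)^4}{(\ell^3+\ell^2-\ell-1)^3}\Big)\gg\frac{\varpi(m)}{m^2}.\qedhere
\]
\end{proof}

\subsection{Correlations of every even length on spheres}\label{ss:spheres}

In this subsection Assumption \ref{as:sphere} is in force.

\begin{thm}\label{thm:corr}
Let $q\geq4$ be even, with $(d,q)\neq(4,4)$. Then $1\leq\fs_q(m)\ll1$. For every smooth function $\Phi$ on $(S^{d-1})^q$, as $m\to\infty$,
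\[
\frac{m^{d/2}}{\calN_m^q}\sum_{\calC_{q;m}}\Phi=\fs_q(m)I_q(\Phi)+o(1).
\]
\end{thm}

We use two published results. For $n\geq1$ and $b\in\Z^d$, put
\[
K(n,b)=n^{-d}\sum_{a\in(\Z/n\Z)^\times}\ \sum_{s\in(\Z/n\Z)^d}e\Big(\frac{a(|s|^2-m)+\langle s,b\rangle}n\Big).
\]

\begin{thm}[{\cite[Lemma 1]{Mag07}}]\label{thm:magyar}
Let $d\geq4$. There are $c_d>0$ and a smooth function $\psi$, supported in $[-\frac14,\frac14]^d$ and equal to $1$ on $[-\frac18,\frac18]^d$, such that uniformly in $x$,
\[
\frac{\calN_mr_m(x)}{c_dR^{d-2}}=\sum_{n\leq R}\sum_{b\in\Z^d}K(n,b)\,\psi(nx-b)\,\hat\sigma\big(R(x-b/n)\big)+O(R^{-(d-3)/2+\eps}).
\]
\end{thm}

\begin{thm}[{\cite[Theorem 2.2]{BD}}]\label{thm:decoupling}
For $s=2(d+1)/(d-1)$, every function $F$ on $\T^d$ with frequencies in $R\Lambda_m$ satisfies $\|F\|_s\ll R^\eps\|F\|_2$.
\end{thm}

We also need some standard estimates. One has $\hat\sigma(y)\ll(1+|y|)^{-(d-1)/2}$. Gauss sums give $K(n,b)\ll n^{1-d/2}$. For odd $n$, the bounds of Weil and Sali\'e give
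\begin{equation}\label{eq:weil}
K(n,b)\ll n^{-(d-1)/2+\eps}\gcd(n,m,|b|^2)^{1/2}.
\end{equation}
By the Chinese remainder theorem, $K(n,b)\ll n^{-(d-1)/2+\eps}g(n)^{1/2}$ for all $n$, where $g(n)=\gcd(n,2^nm)$. Note that $\sum_{n\leq T}g(n)\ll T(Tm)^\eps$. Hence the series
\[
S(\xi)=\sum_{n\geq1,\ n\xi\in\Z^d}K(n,n\xi),\qquad\xi\in\Q^d,
\]
converges absolutely. It factors as $\prod_\ell S_\ell(\xi_\ell)$, where $\xi_\ell$ is the $\ell$-primary part of $\xi$ modulo $\Z^d$ and $S_\ell$ is the sum over powers of $\ell$. The value $S(0)$ is the classical singular series for sums of $d$ squares. Under Assumption \ref{as:sphere}, $S(0)\gg1$ and $S_\ell(0)\gg1$ uniformly in $m$ and $\ell$ (see \cite[Chapter 11]{Iw}).

If $j!\,\xi\in\Z^d$, the terms of $S(\xi)$ with $n\mid j!$ add up to $(j!)^{1-d}\sum e(\langle s,\xi\rangle)$, summed over the solutions of $|s|^2\equiv m\pmod{j!}$. So $\kappa_m(\xi)$ exists, and
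\[
\kappa_m(\xi)=S(\xi)/S(0)=\prod_\ell\kappa_m(\xi_\ell).
\]

\begin{lemma}\label{lem:series}
For $q$ as in Theorem \ref{thm:corr}, we have $\sum_{\xi\in\Q^d/\Z^d}(\ord\xi)^{1/4}\kappa_m(\xi)^q\ll1$ uniformly in $m$.
\end{lemma}

\begin{proof}
By multiplicativity, it suffices to show that the sum of $\kappa_m(\xi)^q$ over the $\xi$ of order $\ell^j$ is $O(\ell^{-\max\{2,j\}})$ for $j\geq1$. For such $\xi$ we have $\kappa_m(\xi)\ll\ell^{j(1-d/2)}$, so the sum is $O(\ell^{j(d-q(d-2)/2)})$. This is $O(\ell^{-j})$ if $(d,q)=(5,4)$, and $O(\ell^{-2j})$ otherwise. When $(d,q)=(5,4)$ and $j=1$, the bound \eqref{eq:weil} gives $\kappa_m(b/\ell)\ll\ell^{-2}\gcd(\ell,|b|^2)^{1/2}$. Since $\ell\mid|b|^2$ for $O(\ell^4)$ classes $b$, the sum is $O(\ell^{-2})$.
\end{proof}

The next lemma shows that, at each point, only one fraction matters in Theorem \ref{thm:magyar}. Given $x\in\R^d$, define the \textit{height} of $(n,b)\in\Z_{\geq1}\times\Z^d$ as $n+R|nx-b|$. Choose a pair $(n_0,b_0)$ of minimal height, measurably and compatibly with integer translations of $x$. This pair is primitive. Put $\xi(x)=b_0/n_0$.

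\begin{lemma}\label{lem:pointwise}
Uniformly in $x$,
\[
r_m(x)=\kappa_m(\xi(x))\,\hat\sigma\big(R(x-\xi(x))\big)+O(R^{-(d-2)/4+\eps}).
\]
If $\ord\xi\leq T$, $|y|\leq T$ and $R>T^2(1+T)^2$, then $\xi(\xi+y/R)=\xi$. In particular $\mu_m\to\sigma$ weakly.
\end{lemma}

\begin{proof}
A pair $(n,b)$ of height $H$ satisfies
\begin{equation}\label{eq:term}
K(n,b)\,\hat\sigma\big(R(x-b/n)\big)\ll n^\eps g(n)^{1/2}H^{-(d-1)/2}.
\end{equation}
Suppose that some pair which is not a multiple of $(n_0,b_0)$ has height at most $H$. Then, for some coordinate $j$, the planar lattice
\[
\{(n,R(nx_j-b')):n,b'\in\Z\}
\]
has two independent vectors in the disc of radius $H$. Its covolume is $R$. Hence $H^2\geq R$, and the disc contains $O(H^2/R)$ lattice points. The inequality $H^2\geq R$ proves the second assertion.

In Theorem \ref{thm:magyar} at most one $b$ occurs for each $n$, and all heights are $O(R)$. By \eqref{eq:term} and Cauchy--Schwarz, the non-multiples of $(n_0,b_0)$ with height in $(H/2,H]$ contribute
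\[
\ll R^\eps(H^2/R)^{1/2}H^{1/2}H^{-(d-1)/2}=R^{-1/2+\eps}H^{(4-d)/2}\leq R^{-(d-2)/4+\eps}.
\]
We sum this over dyadic $H$. The multiples of $(n_0,b_0)$ with height at most $R/8$ all occur, with $\psi=1$. The sum of \eqref{eq:term} over all other multiples is
\[
\ll\sum_{n\geq1}n^\eps g(n)^{1/2}\max\{n,R\}^{-(d-1)/2}\ll R^{-(d-3)/2+\eps}\leq R^{-(d-2)/4+\eps}.
\]
So the right-hand side in Theorem \ref{thm:magyar} equals $S(\xi(x))\hat\sigma(R(x-\xi(x)))+O(R^{-(d-2)/4+\eps})$. Dividing by the same formula at $x=0$ gives the first assertion. Finally $r_m(y/R)\to\hat\sigma(y)$ for each $y$, so $\mu_m\to\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:corr}]
The bounds on $\fs_q(m)$ follow from $\kappa_m(0)=1$ and Lemma \ref{lem:series}. Let $M(x)$ be the main term in Lemma \ref{lem:pointwise}, and let $\eta\ll R^{-(d-2)/4+\eps}$ bound the error. We claim that
\begin{equation}\label{eq:minor}
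\int_{\{|r_m|\leq2\eta\}}r_m^q=o(R^{-d}).
\end{equation}
If $d=4$, then $q\geq6$, and the integral is $\ll\eta^2\int r_m^4\ll R^{-5+\eps}$ by Theorem \ref{thm:C4}. If $d\geq5$, Theorem \ref{thm:decoupling} and $\calN_m\gg R^{d-2}$ show that it is
\[
\ll\eta^{4-s}\int|r_m|^s\ll R^{-(d-2)(1+s/4)+\eps}.
\]
This suffices, because $(d-2)s>8$.

Let $M_T$ be $M$ times the indicator of the set $\{\xi+y/R:\ord\xi\leq T,\ |y|\leq T\}$. For fixed $T$ this set has measure $O_T(R^{-d})$, and $|r_m-M_T|\leq\eta$ on it. At any other point, $|r_m|\leq2\eta$ or $|r_m|\leq2|M|$. The change of variables $y=R(x-\xi(x))$ and Lemma \ref{lem:series} give
\[
R^d\int_{\T^d}|M-M_T|^q\leq\sum_\xi\kappa_m(\xi)^q\int_{\R^d}\one_{\max\{\ord\xi,|y|\}>T}\,\hat\sigma(y)^qdy\ll T^{-1/4},
\]
and likewise $R^d\int M^q\ll1$. With \eqref{eq:minor}, we obtain
\begin{equation}\label{eq:Lq}
\limsup_{m\to\infty}R^d\|r_m-M_T\|_q^q\ll T^{-1/4},\qquad R^d\|r_m\|_q^q\ll1.
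\end{equation}

Fix $z_1,\dots,z_q\in\R^d$. For large $m$, the neighbourhoods of distinct fractions of order at most $T$ stay disjoint after shifts by $z_l/R$. Hence
\[
R^d\int_{\T^d}\prod_lM_T(x+z_l/R)\,dx=\sum_{\ord\xi\leq T}\kappa_m(\xi)^q\int_{\R^d}\prod_l\one_{|y+z_l|\leq T}\,\hat\sigma(y+z_l)\,dy.
\]
Use H\"older's inequality and \eqref{eq:Lq}, and let $m\to\infty$ and then $T\to\infty$. It follows that
\[
R^d\int_{\T^d}\prod_lr_m(x+z_l/R)\,dx-\fs_q(m)\int_{\R^d}\prod_l\hat\sigma(y+z_l)\,dy\longrightarrow0,
\]
and that this difference is bounded uniformly in $z$ and $m$. This is the theorem for $\Phi(u)=e(\sum_l\langle u_l,z_l\rangle)$. Any smooth $\Phi$ is an integral of such functions against a Schwartz function of $z$, so we conclude by dominated convergence.
\end{proof}

\section{Main intermediate results and proof of Theorems \ref{thm:general}, \ref{thm:nonsphere}, \ref{thm:five} and \ref{thm:four}}\label{s:main}

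Put $\calW_m=\calV_m/\E[\calV_m]$. The next two propositions are proved in section \ref{s:segments}.

\begin{prop}[Chaotic projections]\label{prop:chaos}
The variable $\calW_m$ is square integrable, its odd projections vanish, and
\[
\calW_m[2]=\frac1{2\calN_m}\sum_{\lambda\in\Lambda_m}(\Xi_m(\lambda)-1)(|\zeta_\lambda|^2-1),\qquad\max_{\Lambda_m}\Xi_m\ll\calN_m^\eps.
\]
If $p=|x|^2$, then $\calW_m[2]=0$ and, for even $q\geq4$,
\begin{equation}\label{eq:kernel}
\calW_m[q]=\calN_m^{-q/2}\sum_{\calC_{q;m}}h_q(\lambda_1,\dots,\lambda_q)\wick{\zeta_{\lambda_1}\cdots\zeta_{\lambda_q}},\qquad
\Var(\calW_m[q])=\frac{q!}{\calN_m^q}\sum_{\calC_{q;m}}h_q^2.
\end{equation}
\end{prop}

\begin{prop}[Bounds on the higher chaoses]\label{prop:tail}
\
\begin{enumerate}[label=(\roman*)]
\item For $p$ and $\delta$ as in Theorem \ref{thm:general}, $\Var(\calW_m[\geq4])\ll\calN_m^{-1-\delta}$.
\item If $\omega_m\geq c>0$ on $S^{d-1}$, then $\Var(\calW_m[\geq4])\ll_c|\calC_{4;m}|/\calN_m^4$.
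\item If $p=|x|^2$, there are numbers $\eps_Q\to0$, independent of $m$, such that $\Var(\calW_m[\geq Q])\leq\eps_Q|\calC_{6;m}|/\calN_m^6$ for all $Q\geq6$.
\end{enumerate}
\end{prop}

Part (ii) corresponds to the arithmetic formula of \cite{MR}. Under Assumption \ref{as:sphere}, part (iii) and Theorem \ref{thm:corr} give
\begin{equation}\label{eq:tail}
\Var(\calW_m[\geq Q])\ll\eps_Q\,m^{-d/2}\qquad(Q\geq6).
\end{equation}

\begin{lemma}\label{lem:lower}
Let $p=|x|^2$. On $\calC_{4;m}$,
\begin{equation}\label{eq:h4}
h_4=\frac1{24}\Big(1-\frac d{d+2}\sum_{l=2}^4\langle\lambda_1,\lambda_l\rangle^2\Big).
\end{equation}
If $q=4$, or if $(d,q)=(4,6)$, then $\Var(\calW_m[q])\asymp|\calC_{q;m}|/\calN_m^q\gg m^{-d/2}$.
\end{lemma}

\begin{proof}
We have $(c_{4,0},c_{4,2},c_{4,4})=(\frac18,-\frac14,-\frac1{24})$. Four unit vectors with sum zero satisfy $\sum_{l<l'}\langle\lambda_l,\lambda_{l'}\rangle=-2$, and complementary pairs have equal inner products. So the terms of $h_4$ with $|J|=0,2,4$ are $\frac18$, $-\frac1{12}$ and $-\frac d{24(d+2)}\sum_{l=2}^4\langle\lambda_1,\lambda_l\rangle^2$. This proves \eqref{eq:h4}, and shows that $h_4(u,u,-u,-u)\neq0$.

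For $d=4$, the moments of $2\langle u,\theta\rangle$ of orders $2,4,6$ are $1,2,5$. Using $(1+iz)^3(1-iz)^3=(1+z^2)^3$, we find
\[
h_6(u,u,u,-u,-u,-u)=-\frac1{48}+\frac1{16}\cdot\frac3{15}+\frac1{48}\cdot\frac3{15}\cdot2+\frac5{240}=\frac1{48}\neq0.
\]
In both cases we can therefore partition $S^{d-1}$ into $O(1)$ sets $U$ such that $|h_q|\gg1$ on $U^{q/2}\times(-U)^{q/2}$. By the triangle inequality in $L^q(\T^d)$, one of these product sets contains $\gg|\calC_{q;m}|$ correlations. Now apply \eqref{eq:kernel}. Finally $\int r_m^q\gg m^{-d/2}$, because $r_m\geq1/2$ on a ball of radius $\gg1/R$.
\end{proof}

Under Assumption \ref{as:sphere} we write
\[
\calW_m=1+U_m+\calG_m.
\]
Here $U_m=0$ if $d\geq5$. If $d=4$, then $U_m$ is the part of the sum \eqref{eq:kernel} for $\calW_m[4]$ which runs over $\calC_{4;m}\setminus\calX_{4;m}$. The variables $U_m$ and $\calG_m$ are orthogonal. By Lemma \ref{lem:lower},
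\begin{equation}\label{eq:sm}
s_m^2:=\Var(\calG_m)\gg m^{-d/2}.
\end{equation}

\begin{prop}[Joint limit law]\label{prop:law}
Under Assumption \ref{as:sphere}, $\calG_m/s_m$ converges in law to $G$. If $d=4$, then $(\calN_mU_m,\calG_m/s_m)$ converges in law to $((9-\chi)/36,G)$, with $\chi$ as in Theorem \ref{thm:four}, and $\calN_m^2\Var(U_m)\to1/72$.
\end{prop}

\begin{prop}[Positivity of the leading constant]\label{prop:berry}
Define $\Xi$ and $D(p)$ by \eqref{eq:Xi}, with $\sigma_p$ in place of $\mu_m$. Then $D(p)=0$ if and only if $p$ is a multiple of $|x|^{2k}$.
\end{prop}

These two results are proved in sections \ref{s:law} and \ref{s:berry}.

\begin{proof}[Proof of Theorems \ref{thm:general} and \ref{thm:nonsphere}]
The variables $|\zeta_\lambda|^2$, one for each pair $\pm\lambda$, are independent exponentials of variance one. By Proposition \ref{prop:chaos}, $\Var(\calW_m[2])=D_m/2\calN_m$. Thus $\calE_m=\Var(\calW_m[\geq4])$, and \eqref{eq:var} follows from Proposition \ref{prop:tail}(i).

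If $\calN_m^\delta D_m\to\infty$, then $\calW_m[\geq4]$ is negligible in $L^2$ compared with $\calW_m[2]$. Moreover, since $\delta<1$,
\[
\frac{\max_\lambda(\Xi_m(\lambda)-1)^2}{\sum_\lambda(\Xi_m(\lambda)-1)^2}\ll\frac{\calN_m^\eps}{\calN_mD_m}\longrightarrow0.
\]
Lindeberg's theorem applies to $\calW_m[2]$, and Theorem \ref{thm:general} follows.

Along an equidistributed sequence $\calN_m\to\infty$, and $\omega_m$ tends to a positive definite quadratic form. Hence $\Xi_m\to\Xi$ uniformly on $\Sigma_p$, and $D_m\to D(p)$. Proposition \ref{prop:berry} and Theorem \ref{thm:general} give the first part of Theorem \ref{thm:nonsphere}. Its last assertion follows from Proposition \ref{prop:tail}(ii) and Theorem \ref{thm:C4}(i).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:five} and \ref{thm:four}]
Let $q_0=4$ if $d\geq5$, and $q_0=6$ if $d=4$. By \eqref{eq:kernel} and Theorem \ref{thm:corr}, for each even $q\geq q_0$,
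\[
m^{d/2}\Var(\calW_m[q])=v_q\fs_q(m)+o(1),\qquad1\leq\fs_q(m)\leq\fs_{q_0}(m)\ll1.
\]
Hence $v_q\geq0$. Lemma \ref{lem:lower} gives $v_{q_0}>0$, and \eqref{eq:tail} gives $\sum_{q\geq Q}v_q\ll\eps_Q$. So $\sum_{q\geq q_0}v_q\fs_q(m)$ converges uniformly in $m$, and its sum is $\asymp1$. Using \eqref{eq:tail} again,
\begin{equation}\label{eq:sumq}
m^{d/2}\Var(\calW_m[\geq q_0])=\sum_{q\geq q_0\text{ even}}v_q\fs_q(m)+o(1).
\end{equation}
With Proposition \ref{prop:law}, this proves Theorem \ref{thm:five}.

Let $d=4$. By \eqref{eq:sumq}, $s_m^2\sim\beta_m/72\calN_m^2$ and $\beta_m\gg\calN_m^2/m^2\gg1$. Adding $\Var(U_m)$ gives the asymptotic formula in (i). Proposition \ref{prop:tail}(ii), Lemma \ref{lem:lower} and Theorem \ref{thm:C4}(ii) then yield
\[
\beta_m\asymp\calN_m^2\Var(\calW_m)\asymp|\calC_{4;m}|/\calN_m^2\asymp\varpi(m)^3.
\]
As $\E[\calV_m]^2\asymp m$, this completes (i). Proposition \ref{prop:law} gives (ii), and it gives a Gaussian limit when $\beta_m\to\infty$. If $\varpi(m)$ does not tend to infinity, then $\beta_m$ has a finite limit along a subsequence. The law in (ii) has a non-zero third cumulant, so (iii) follows.
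\end{proof}

\section{Zeros on segments: proofs of Propositions \ref{prop:chaos} and \ref{prop:tail}}\label{s:segments}

Averaging over directions was used by Stecconi and Todino \cite{ST1} to simplify the chaos expansion of nodal volumes. The separate treatment of the points where the covariance is large goes back to \cite{ORW}.

\subsection{Reduction to one dimension}

The quadratic form $\omega_m$ has trace $\asymp1$. So there is a unit vector $v$ with $\langle\theta,v\rangle^2\ll\omega_m(\theta)\ll1$ on $S^{d-1}$, and
\begin{equation}\label{eq:omega}
\int\omega_m^{1/2}d\sigma\asymp1,\qquad\int\omega_m^{-a}d\sigma\ll_a1\quad(0\leq a<1/2).
\end{equation}
Fix $\theta\in S^{d-1}$ with $\omega:=\omega_m(\theta)>0$, which excludes a null set. For $x\in\T^d$ put
\[
f_x(t)=F_m\Big(x+\frac{t\theta}{2\pi R}\Big),\qquad X_x(t)=\Big(f_x(t),\frac{f_x'(t)}{\sqrt\omega}\Big).
\]
Each $X_x(t)$ is a standard Gaussian vector in $\R^2$. Let $Z_x$ be the number of zeros of $f_x$ in $[0,1]$, and let $Y_\theta=\int_{\T^d}Z_x\,dx$.

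The field $F_m$ factors through a torus on which $(F_m,\nabla F_m)$ is non-degenerate, so its nodal set is almost surely a smooth hypersurface \cite[Proposition 6.12]{AW}. Let $\mathbf n$ be its unit normal. The area formula gives $2\pi R\,Y_\theta=\int_{F_m=0}|\langle\mathbf n,\theta\rangle|$. Integrating over $\theta$, we obtain Crofton's formula
\begin{equation}\label{eq:crofton}
\calV_m=C_dR\int Y_\theta\,d\sigma(\theta),\qquad C_d>0.
\end{equation}
For $0<\eta\leq1$, let $\phi_\eta(s,w)=\frac1{2\eta}\one_{|s|\leq\eta}|w|$ and $Z_x^\eta=\sqrt\omega\int_0^1\phi_\eta(X_x(t))dt$. This is the mean, over $u\in[-\eta,\eta]$, of the number of solutions of $f_x=u$ in $[0,1]$.

\begin{lemma}\label{lem:zeros}
Uniformly in $m,\theta,x,\eta$, we have $\|Z_x\|_4+\|Z_x^\eta\|_4\ll1$ and $\|Z_x-Z_x^\eta\|_2\ll(\eta/\omega)^{1/8}$.
\end{lemma}

\begin{proof}
The function $f=f_x$ is entire, and $\E|f(z)|^2\ll1$ for $|z|\leq3$. So $f^*=\max_{|z|\leq2}|f(z)|$ is bounded in $L^2$. By Jensen's formula, for $|u|\leq1$ the number of solutions of $f=u$ in $[0,1]$ is at most $\log_2(1+f^*)-\log_2|f(0)-u|$. This is bounded in $L^4$, which proves the first claim.

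We have $Z_x^\eta=Z_x$ unless $|f|\leq\eta$ at an endpoint of $[0,1]$ or at a critical point in it. The first event has probability $O(\eta)$. Let $A=\eta^{-1/4}$. By Cauchy's estimate and Chebyshev's inequality, $\max_{[0,1]}|f''|\leq A$ outside an event of probability $O(\eta^{1/2})$. In that case, a critical point with $|f|\leq\eta$ yields some $t\in\sqrt\eta\,\Z\cap[0,1]$ with $|f(t)|\leq2A\eta$ and $|f'(t)|\leq A\sqrt\eta$. Each of the $O(\eta^{-1/2})$ values of $t$ does so with probability $O(\eta/\sqrt\omega)$. Thus $\mathbb P(Z_x^\eta\neq Z_x)\ll(\eta/\omega)^{1/2}$, and H\"older's inequality finishes the proof.
\end{proof}

The coefficient of $H_i(s)H_j(w)$ in $\phi_\eta$ is the coefficient of $s^iw^j$ in $\E\,\phi_\eta(X_x(t)+(s,w))$. As $\eta\to0$, it tends to $c_{i+j,j}/\pi$ by \eqref{eq:c}. Lemma \ref{lem:zeros} therefore gives
\begin{equation}\label{eq:Zq}
Z_x[q]=\frac{\sqrt\omega}\pi\int_0^1P_q(X_x(t))\,dt,\qquad P_q(s,w)=\sum_jc_{q,j}H_{q-j}(s)H_j(w).
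\end{equation}
Write $|w|/\E|G|=\sum_jb_jH_j(w)$. Then $c_{i+j,j}=b_jH_i(0)/i!$ and $H_i(0)^2\leq i!$, so
\begin{equation}\label{eq:Pq}
\E[P_q(X_x(t))^2]\leq\sum_jj!\,b_j^2=\pi/2.
\end{equation}

\subsection{Proof of Proposition \ref{prop:chaos}}

By \eqref{eq:crofton} and Lemma \ref{lem:zeros}, $\calV_m$ is square integrable and we may project under the integral signs. We have $P_0=1$, $P_2=(w^2-s^2)/2$, and $P_q=0$ for odd $q$. Hence $\E[Y_\theta]=\sqrt\omega/\pi$, so $\E[\calV_m]\asymp R$. By Parseval's identity,
\[
Y_\theta[2]=\frac{\sqrt\omega}{2\pi\calN_m}\sum_\lambda\Big(\frac{\langle\lambda,\theta\rangle^2}\omega-1\Big)|\zeta_\lambda|^2.
\]
The coefficients add up to zero, so we may replace $|\zeta_\lambda|^2$ by $|\zeta_\lambda|^2-1$. Integrating over $\theta$ gives the formula for $\calW_m[2]$. For $\lambda\in\Lambda_m$ we have $\langle\lambda,\theta\rangle^2\ll\min\{1,\calN_m\omega\}\leq(\calN_m\omega)^\eps$. By \eqref{eq:omega}, $\Xi_m(\lambda)\ll\calN_m^\eps$.

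If $p=|x|^2$, then $\omega_m=1/d$ on $S^{d-1}$ by symmetry, so $\Xi_m=1$ on $\Lambda_m$. Also
\[
\calW_m[q]=\int\!\!\int_{\T^d}\sum_jc_{q,j}\wick{f_x(0)^{q-j}\big(\sqrt d\,f_x'(0)\big)^j}dx\,d\sigma(\theta).
\]
Expand the Wick product by multilinearity. The integral over $x$ selects $\calC_{q;m}$, and symmetrising the coefficient gives $h_q$. The $\zeta_\lambda$ are orthonormal, so the Wick isometry gives the variance in \eqref{eq:kernel}.\qed

\subsection{Proof of Proposition \ref{prop:tail}}

For $j=0,1,2$ put
\[
r^{(j)}(x)=\int\Big(\frac{\langle\lambda,\theta\rangle}{\sqrt\omega}\Big)^je(R\langle\lambda,x\rangle)\,d\mu_m(\lambda),\qquad
\rho_j(x)=\max_{|t|\leq1}\Big|r^{(j)}\Big(x+\frac{t\theta}{2\pi R}\Big)\Big|,
\]
and let $\rho=\rho_0+2\rho_1+\rho_2$. For $t,t'\in[0,1]$, the cross-covariance matrix of $X_0(t)$ and $X_x(t')$ has operator norm at most $\rho(x)$. The maximum defining $\rho_j$ is at most the modulus at $t=0$ plus the integral of the modulus of the derivative. So Bernstein's inequality gives $\|\rho_j\|_s\ll\|r^{(j)}\|_s$ for $s=4,6$. By stationarity,
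\[
\Var(Y_\theta[\geq Q])=\int_{\T^d}\calK_Q(x)\,dx,\qquad\calK_Q(x)=\E\big[Z_0[\geq Q]\,Z_x[\geq Q]\big].
\]
We have three bounds on $\calK_Q$.
\begin{enumerate}[label=(\alph*)]
\item If $\rho(x)\leq1/2$, then $|\calK_Q(x)|\leq\omega\rho(x)^Q$. Indeed, the covariance of two Hermite polynomials of degree $q$ is given by the $q$-th tensor power of the cross-covariance matrix (compare \cite[Lemma 1]{Arc}). So \eqref{eq:Zq} and \eqref{eq:Pq} give $|\E[Z_0[q]Z_x[q]]|\leq\omega\rho(x)^q/2\pi$.
\item For all $x$, $|\calK_Q(x)|\leq\|Z_0[\geq Q]\|_2^2\ll1$, by Lemma \ref{lem:zeros}.
\item If $\rho_0(x)\leq1/2$, then $|\calK_4(x)|\ll\omega$. Indeed, the pair $(f_0(t),f_x(t'))$ then has a bounded density. Conditionally on a value of this pair in $[-1,1]^2$, the two normalised derivatives have bounded means and variances at most one. Hence $\E[Z_0^\eta Z_x^\eta]\ll\omega$, and we let $\eta\to0$. The chaoses of orders $0$ and $2$ contribute $O(\omega)$ by \eqref{eq:Zq}.
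\end{enumerate}
Together they give $|\calK_4|\ll\omega\rho^4+\rho_0^4$, so
\begin{equation}\label{eq:Ytheta}
\Var(Y_\theta[\geq4])\ll\|r^{(0)}\|_4^4+\omega\|r^{(1)}\|_4^4+\omega\|r^{(2)}\|_4^4.
\end{equation}

The moduli of the Fourier coefficients of each $r^{(j)}$ add up to at most one. They equal $1/\calN_m$ for $j=0$, and are $O(1/(\calN_m\omega))$ for $j=1,2$. By \eqref{eq:weighted}, the right-hand side of \eqref{eq:Ytheta} is $O(\calN_m^{-1-\delta}\omega^{-\delta})$. Minkowski's inequality, \eqref{eq:crofton} and \eqref{eq:omega} now yield
\[
\|\calW_m[\geq4]\|_2\ll\calN_m^{-(1+\delta)/2}\int\omega_m^{-\delta/2}d\sigma\ll\calN_m^{-(1+\delta)/2}.
\]
This is (i). If $\omega\geq c$, then $\|r^{(j)}\|_s^s\ll_c|\calC_{s;m}|/\calN_m^s$ for $s=4,6$, and \eqref{eq:Ytheta} gives (ii).

For (iii) we have $\omega=1/d$. For $Q\geq6$, the bounds (a) and (b) give
\[
|\calK_Q|\ll\big(2^{-Q}+\|Z_0[\geq Q]\|_2^2\big)\rho^6,
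\]
with a constant independent of $Q$. By Lemma \ref{lem:zeros}, $\|Z_0[\geq Q]\|_2\ll\eta^{1/8}+\|\phi_\eta(X_0(0))[\geq Q]\|_2$ for every $\eta$. The last norm depends only on $\eta$ and $Q$, and tends to zero as $Q\to\infty$. So $\|Z_0[\geq Q]\|_2\to0$ uniformly in $m$ and $\theta$, and (iii) follows by integration.\qed

\section{The limit law on spheres: proof of Proposition \ref{prop:law}}\label{s:law}

We use the theorems of Nualart--Peccati and Peccati--Tudor \cite[Theorems 5.2.7 and 6.2.3]{NP}. The first says that a sequence in the $q$-th chaos with converging variance is asymptotically Gaussian if the contractions of its kernels of orders $1,\dots,q-1$ tend to zero. The second says that finitely many asymptotically Gaussian sequences, each in a fixed chaos, are jointly asymptotically Gaussian if their covariances converge.

\paragraph{The Gaussian part.}
Let $\nu_l$ be the $l$-fold convolution of $\mu_m$, so that $\nu_l(v)\leq1/\calN_m$ for all $v$. If $v\neq0$, then $\calN_m\nu_2(v)$ is at most the $\mu_m$-measure of the hyperplane $\{2\langle\lambda,v\rangle=|v|^2\}$. Now $\mu_m\to\sigma$, the measure $\sigma$ vanishes on hyperplanes, and the hyperplanes meeting the sphere form a compact set. Hence
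\begin{equation}\label{eq:nu}
\max_{v\neq0}\nu_2(v)=o(\calN_m^{-1}),\qquad\max_v\nu_l(v)\leq\calN_m^{-2}+\max_{v\neq0}\nu_2(v)=o(\calN_m^{-1})\quad(l\geq3).
\end{equation}

Fix an even $q\geq4$ and $1\leq l<q$. View the array of coefficients of $\calG_m[q]$ in \eqref{eq:kernel} as a matrix $A$ indexed by $\Lambda_m^l\times\Lambda_m^{q-l}$. Passing from the $\zeta_\lambda$ to a real orthonormal basis is a unitary change, which preserves singular values. So the $l$-th contraction of the kernel has norm
\[
\|A^*A\|_{HS}\leq\|A\|_{op}\|A\|_{HS}\leq\|A\|_{op}\,s_m.
\]
The matrix $A$ splits into blocks according to $v=\lambda_1+\dots+\lambda_l$. Bounding each block by its Hilbert--Schmidt norm, we get
\[
\|A\|_{op}^2\ll\max_v\nu_l(v)\nu_{q-l}(v).
\]
If $d\geq5$, this is at most $\calN_m^{-2}\ll m^{2-d}=o(m^{-d/2})$. If $d=4$ and $(q,l)=(4,2)$, the block $v=0$ is absent, because it was put into $U_m$. So for $d=4$ the estimate \eqref{eq:nu} always gives $\|A\|_{op}^2=o(\calN_m^{-2})=o(m^{-2})$. By \eqref{eq:sm}, all the contractions for $\calG_m[q]/s_m$ tend to zero.

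From any sequence, extract a subsequence along which $\Var(\calG_m[q])/s_m^2$ converges for every $q$. For fixed $Q$, the variables $\calG_m[q]/s_m$ with $q<Q$ converge jointly to independent Gaussians. By \eqref{eq:tail} and \eqref{eq:sm}, the remainder has variance $O(\eps_Q)$. Hence $\calG_m/s_m$ converges in law to $G$.

\paragraph{The chi-square part.}
Let $d=4$. The computation is parallel to those of \cite{MPRW,Cam}. Put
\[
T_\lambda=\lambda\lambda^T-\tfrac14\,\textup{Id},\qquad W_m=\calN_m^{-1/2}\sum_{\lambda\in\Lambda_m}(|\zeta_\lambda|^2-1)T_\lambda.
\]
These belong to the nine-dimensional space of traceless symmetric matrices. The covariance of $W_m$ tends to $2\int T_u\otimes T_u\,d\sigma(u)$, which has trace $3/2$. It commutes with the irreducible action of $O(4)$, so it is $1/6$ times the identity. By Lindeberg's theorem $W_m$ is asymptotically Gaussian, and $\tr(W_m^2)$ converges in law to $\chi/6$. The entries of $W_m$ lie in the second chaos. Including them in the argument above shows that the convergence is joint with that of $\calG_m/s_m$, and that $\chi$ and $G$ are independent.

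By \eqref{eq:h4},
\[
h_4(\lambda,-\lambda,\lambda',-\lambda')=\frac{1-4\langle\lambda,\lambda'\rangle^2}{72}=-\frac{\tr(T_\lambda T_{\lambda'})}{18}.
\]
If $\lambda'\neq\pm\lambda$, the corresponding Wick product is $(|\zeta_\lambda|^2-1)(|\zeta_{\lambda'}|^2-1)$, and there are three ways to pair the four positions. In both $\calN_mU_m$ and $\tr(W_m^2)$, the terms with $\lambda'=\pm\lambda$ form $\calN_m^{-1}$ times a sum of $\calN_m/2$ independent variables of bounded variance. Since $\E[U_m]=0$ and $\E[\tr(W_m^2)]=3/2$,
\[
\calN_mU_m=-\frac16\Big(\tr(W_m^2)-\frac32\Big)+O_{L^2}(\calN_m^{-1/2}).
\]
This converges in law to $(9-\chi)/36$. By hypercontractivity the fourth moments of $\calN_mU_m$ are bounded, so its variance tends to $18/36^2=1/72$.\qed

\section{Ruling out Berry cancellation: proof of Proposition \ref{prop:berry}}\label{s:berry}

If $\Sigma_p$ is a round sphere, then $\Xi$ is constant on it by symmetry. Its mean is one, so $D(p)=0$.

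Conversely, suppose that $D(p)=0$. The function $\Xi$ is a positive definite quadratic form, and it equals one on the support $\Sigma_p$ of $\sigma_p$. By homogeneity $p=\Xi^k$. After a rotation, $\Xi(x)=\sum_ia_ix_i^2$. Then $\sigma_p$ is the image of $\sigma$ under $u\mapsto(a_i^{-1/2}u_i)_i$, and
\[
\int\langle x,\theta\rangle^2d\sigma_p(x)=\sum_iw_i\theta_i^2,\qquad w_i=\frac1{d\,a_i}.
\]
Let $G_1,\dots,G_d$ be independent standard normals. By \eqref{eq:Xi} and polar coordinates, $a_i$ is proportional to $\E[G_i^2(\sum_lw_lG_l^2)^{-1/2}]$, with a factor independent of $i$. Inserting $z^{-1/2}=(2\pi)^{-1/2}\int_0^\infty e^{-tz/2}t^{-1/2}dt$, we find
\[
\frac1d=w_ia_i=c\int_0^\infty\frac{w_i}{1+tw_i}\prod_{l=1}^d(1+tw_l)^{-1/2}\frac{dt}{\sqrt t},
\]
where $c>0$ does not depend on $i$. For each $t$, the function $w\mapsto w/(1+tw)$ is strictly increasing. So all the $w_i$ are equal, and $p$ is a multiple of $|x|^{2k}$.\qed

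\appendix
\section{On equidistribution for arbitrary ellipses}\label{s:ellipses}

The following statement is proved by the argument of Erd\H{o}s and Hall \cite{EH}; compare \cite{Dias}. It shows that Theorem \ref{thm:nonsphere} applies to binary forms of every discriminant.

\begin{prop}
Let $p$ be a positive definite binary quadratic form with integer coefficients. There is an equidistributed sequence of density one among the integers represented by $p$.
\end{prop}

\begin{proof}
We may assume that $p$ is primitive. Identify $\Z^2$ with an invertible ideal $\mathfrak a$ of an imaginary quadratic order $\mathcal O$, so that $p(z)=|z|^2/N\mathfrak a$. Then $\sigma_p$ is the uniform measure in $\arg z$. Fix an integer $j\neq0$, and let $\hat\mu_m(j)$ be the mean of $e^{ij\arg z}$ over the solutions of $p(z)=m$.

Let $\ell$ be a prime which does not divide the discriminant and divides $m$ exactly once. It cannot be inert. If $\ell=\pi\bar\pi$ with $\pi\in\mathcal O$, then the solutions at level $m$ are the disjoint union of $\pi$ and $\bar\pi$ times those at level $m/\ell$. So $\hat\mu_m(j)=\cos(j\arg\pi)\,\hat\mu_{m/\ell}(j)$.

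Hence $|\hat\mu_m(j)|\leq g(m)$, where $g$ is the following multiplicative function. At primes not dividing the discriminant, $g(\ell)=0$ if $\ell$ is inert, and $g(\ell)=\min_\pi|\cos(j\arg\pi)|$ if $\ell=\pi\bar\pi$. At all other prime powers $g=1$. By Hecke's theorem on primes in sectors, $g(\ell)\leq1/2$ for a positive proportion of the split primes. The Halberstam--Richert bound \cite{HR2} gives
\[
\sum_{m\leq X}g(m)\ll\frac X{\log X}\exp\Big(\sum_{\ell\leq X}\frac{g(\ell)}\ell\Big)=o\Big(\frac X{\sqrt{\log X}}\Big).
\]
By Bernays' theorem \cite{Ber}, $p$ represents $\gg X/\sqrt{\log X}$ integers up to $X$. So $|\hat\mu_m(j)|$ tends to zero on average over these integers. A diagonal argument in $j$ and Weyl's criterion finish the proof.
\end{proof}

\end{document}
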